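# Raining Without Cutting: A Shorter Proof of the Raichel–Seshadhri Contour Tree Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raichel and Seshadhri showed that the contour tree $T$ of a mesh with $N$ faces and $t$ critical points can be computed in time $O(\sum_p |p|\log|p| + t\alpha(t)+N)$, where $p$ ranges over a decomposition of $T$ into monotone leaf paths, while comparing only ancestors with descendants. We give a shorter proof, valid in every fixed dimension, which also removes the term $t\alpha(t)$. Our algorithm finds $T$ in one traversal. It does not cut the mesh or build join and split trees, and the passage to path decompositions takes a few lines.

## 1 Introduction

A scalar field is usually given as a piecewise-linear function $f:\mathbb M\to\mathbb R$ on a triangulated mesh in $\mathbb R^d$. Think of $f$ as height. The connected components of its level sets are its *contours*, and the *contour tree* $T$ records how they change with height. The nodes of $T$ are the critical points of $f$.

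Let $N$ be the number of faces and $t$ the number of critical points. The classical algorithms sort the critical points, although $T$ only orders those on a common monotone path. Call two points on such a path *related*. Can an algorithm get by with comparing related points, and pay only for the order it outputs?

Raichel and Seshadhri [RS14] showed that it can. Let $\ell_v$ be the number of nodes on a longest monotone path through $v$. We reprove their theorem, without its additional term $t\alpha(t)$. The conventions on the input are in §2.

**Theorem 1.1.** *The contour tree can be computed in time $O(N+\sum_{v}\log \ell_v)$, where $v$ ranges over the critical points. Heights are compared only at related points.*

### 1.1 A refined bound via path decompositions

As in [RS14], this follows from a sharper statement.

**Definition 1.2.** A *leaf path* is a monotone path of $T$ that contains a leaf. A *path decomposition* partitions the nodes of $T$ into leaf paths. We write $|p|$ for the number of nodes of $p$.

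**Theorem 1.3.** *A deterministic algorithm computes $T$ using*
$$O\Big(N+\sum_{p\in P(T)}|p|\log|p|\Big)$$
*time and comparisons, where $P(T)$ is the path decomposition defined in §6. Heights are compared only at related points.*

Theorem 1.1 follows because $|p|\le \ell_v$ for $v\in p$. In both papers the decomposition comes from the algorithm, and the two need not coincide. Ours depends only on $T$ and a starting maximum. The lower bound of [RS14] is a separate result, which we do not revisit.

### 1.2 Previous work

Carr, Snoeyink and Axen [CSA03] compute $T$ by sorting the vertices and merging a join tree with a split tree. Chiang et al. [CLLR05] obtain $O(N+t\log t)$ time by following monotone paths between critical points. Our shortcuts in §5 are their device. Contours next to critical points are also traced by Doraiswamy and Natarajan [DN12].

The closest work is [RS14]. It cuts the mesh into extremum dominant complexes, reduces their contour trees to join trees, and builds those by painting, binomial heaps and union-find. A long charging argument then bounds the heap operations. We keep two of its ideas: rain that alternates between falling and rising, and the observation that alternation bounds how often a face meets a water line. We use none of its lemmas.

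The structure in §4 draws on the mergeable trees of Georgiadis et al. [GKSTW11], who use both ranks based on subtree size and a spanning-tree representation. Parsa [Par12] applies spanning forests to Reeb graphs. Our third update rule resembles the gluing step of Pascucci et al. [PSBM07], and doubly exponential size limits are familiar from [Cha96]. Berendsohn [Ber26] builds Cartesian trees by repeatedly deleting the extreme vertex of a component, with a cost that depends on the input graph. The only data structure we take as given is the top tree [AHLT05].

## 2 Contour tree basics

The mesh $\mathbb M$ triangulates a simply connected domain in $\mathbb R^d$, for a fixed $d\geq2$, with constant-time access to incident simplices. The function $f$ interpolates distinct vertex values. Logarithms are to base 2.

The *lower link* of a vertex $v$ is the part of its link spanned by vertices lower than $v$. The *upper link* is symmetric. Their numbers of components are the *Morse degrees* of $v$. The vertex is *regular* if both equal 1, and *critical* otherwise. We assume that Morse degrees are bounded by a constant.

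Contracting each contour to a point gives $T$, and we identify vertices with their images. It is standard that $T$ is a tree whose *nodes* are the critical vertices, that $f$ is strictly monotone on each *arc*, and that the extrema are the leaves. Regular vertices lie inside arcs.

A point of $T$ is *below* another if a descending path leads to it from the other. A point of an arc is *next to* an end $w$ if no vertex lies at that point or between it and $w$. A simplex *crosses* a non-vertex point $y\in T$ if its image contains $y$. A mesh edge at $w$ *enters* the arc on which its image starts. We need three elementary facts.

**Lemma 2.1.**

1. *The image of a simplex is a monotone path between two of its vertices.*
2. *Any two edges crossing $y$ are joined by a sequence of edges crossing $y$ in which consecutive edges share a triangle.*
3. *Every arc at a node $w$ is entered by an edge at $w$. Edges from $w$ to one component of its lower or upper link enter the same arc.*

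*Proof.* Level sets within a simplex are convex, so a simplex has the same image as the edge from its highest to its lowest vertex. This gives (1).

The contour at $y$ is a connected polyhedral complex, so its 1-skeleton is connected. That skeleton consists of the sections of the crossing edges and triangles, which gives (2).

If no edge at $w$ entered a given arc, the contours of that arc would pass the height $f(w)$ within the same simplices and without meeting $w$. The arc would then not end at $w$. Finally, two edges of one triangle that both descend, or both ascend, from $w$ have nested images by (1). ∎

### 2.1 Some technical remarks

The bound on Morse degrees is the convention of [RS14], where multi-saddles are unfolded into ordinary saddles. The authors' revised version states it explicitly. We need no separate assumption on the degrees of $T$.

That paper also allows flat boundary facets, each counted as one extremum. To cover these, regard each such facet as a single vertex and ignore the edges within it. This may create parallel edges, which affect none of the arguments.

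## 3 A tour of the proof

**Splitting the tree into pieces.** Root $T$ at any maximum $r_0$ and traverse the arcs away from $r_0$. An arc is *turning* if it is the arc at $r_0$, or if its vertical direction differs from that of the preceding arc. Removing the turning arcs leaves $r_0$ and a collection of rooted subtrees, the *pieces*.

A piece entered by a descending arc consists of all nodes below that arc, and its heights decrease away from its root. A piece entered by an ascending arc is symmetric. We always describe the first case. For the second, replace $f$ by $-f$.

**Finding the next node.** We traverse each piece from its root while water runs down the edges of the mesh. When we start down an arc, the wet nodes below it form one component of an auxiliary graph. The highest node of that component is the other end of the arc (§5).

**Paying for it.** We therefore need the highest node of a component in a changing graph. A structure built on dynamic trees provides this at a cost of $O(\log (2n_v))$ per node $v$, where $n_v$ is the size of the subtree of $v$ in its piece (§4). Summing these costs gives the theorem (§6).

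## 4 Finding the top of a component

This section does not involve the mesh. Let $R$ be a rooted tree, unknown to the algorithm, whose heights $f$ decrease strictly away from the root. Let $R_v$ be the subtree of $v$, and put $n_v=|R_v|$. A node counts as its own ancestor. The *top* of a set of nodes is its highest member.

**Observation 4.1.** *In a connected graph whose edges join related nodes of $R$, the top is an ancestor of every node. If two such graphs share a node or are joined by such an edge, their tops are related.*

*Proof.* Grow the graph one node at a time. Suppose $x$ is an ancestor of all nodes so far, and the new node $v$ is adjacent to an old node $u$. Either $v$ is a descendant of $u$, or $v$ and $x$ are both ancestors of $u$. In both cases $v$ and $x$ are related, and the higher one is an ancestor of everything. For the second statement, apply the first to the union. ∎

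We maintain a graph $G$, initially empty, under four operations.

- Insert a node of $R$. Each node is inserted at most once.
- Insert an edge from a node of $G$, its *upper end*, to a proper descendant in $G$, its *lower end*. Each node is the upper end of $O(1)$ edges in total.
- Return $\mathtt{top}(u)$, the top of the component of $u$. Each node is the answer to $O(1)$ queries.
- Delete a node that is the top of its component.

**Lemma 4.2.** *Any such sequence of operations can be executed deterministically in time $O(\sum_{v\in R}\log(2n_v))$, comparing heights only at related nodes.*

### 4.1 The data structures

**Top trees.** We use [AHLT05, Theorem 1]. It represents each tree of a forest by a binary hierarchy of *clusters* of logarithmic depth. A cluster is a connected subtree with at most two boundary nodes. It is either an edge or the union of two clusters sharing one node. One can link two trees, cut an edge, or make two given nodes the boundary of a root cluster. Each operation takes $O(\log m)$ time and rebuilds $O(\log m)$ clusters, where $m$ is the size of the trees involved. The hierarchy does not depend on heights.

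Give each edge the height of its upper end. With each cluster, store its size, a highest edge, and a highest edge on the path between its boundary nodes. We then get the size and top of a tree, and a highest edge of any path, in $O(\log m)$ time. Rebuilding a cluster compares only the tops of two subtrees, or two paths, that share a node. These are related by Observation 4.1.

**Levels and blocks.** To keep nodes with small $n_v$ out of large trees, we give each node a *level* $\lambda(v)$, which starts at 0 and only increases. In place of $G$ we store a multigraph $H$ on the same nodes. An edge of $H$ may be discarded or have its lower end moved, but its upper end never changes.

Each edge of $H$ is *inner*, an *exit*, or *pending*. The inner edges form a forest, kept in top trees, whose components are the *blocks*. An exit belongs to the block of its lower end and is recorded at the top of that block. Between operations no edge is pending. We maintain four invariants.

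- **(I1)** Every node satisfies $2^{\lambda(v)}\le\log(2n_v)$.
- **(I2)** All nodes of a block $B$ have the same level $j$, and $\log|B|<2^{j+1}+1$.
- **(I3)** A block has at most one exit. Its upper end has a greater level than the block and is higher than the top of the block.
- **(I4)** Edges of $H$ join related nodes. For every $h$, the subgraphs of $G$ and $H$ induced by the nodes of height at most $h$ have the same components.

By (I2), a top tree operation at level $j$ costs $O(2^j)$.

### 4.2 The algorithm

A new node is a block by itself. To delete a node, remove it and its edges. To answer $\mathtt{top}(u)$, follow exits from the block of $u$ to a block with no exit, and return the top of that block. To insert an edge, make it pending and repeat the following step until nothing is pending.

> **step**
>
> Take a pending edge $e=uv$ with $\lambda(u)\le\lambda(v)$. If the levels are equal, name the ends so that the block of $u$ is at least as large as that of $v$. Let $j=\lambda(u)$, let $B$ be the block of $u$, and let $x$ be its top. Apply the first rule that fits.
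>
> 1. **Promote.** Suppose $\log|B|\ge2^{j+1}$, or both $\lambda(v)>j$ and $f(x)>f(v)$. Make the exit of $B$ and the inner edges at $x$ pending. Increase $\lambda(x)$ by one. The edge $e$ stays pending.
> 2. **Link.** Suppose $\lambda(v)=j$. Make the exits of the blocks of $u$ and $v$ pending. If $v\in B$, discard a highest edge of the inner path from $u$ to $v$. Make $e$ inner.
> 3. **Exit.** If $B$ has no exit, make $e$ its exit. Otherwise write $e$ and the old exit as $u_1v_1$ and $u_2v_2$, with $u_1,u_2\in B$, ordered so that $f(v_1)\le f(v_2)$. Keep $u_1v_1$ as the exit. Move the lower end of the other edge to $v_1$ and make it pending, or discard it if $v_1=v_2$.

We call this a step *at level $j$*. It accesses the block of $v$ only when $\lambda(v)=j$, so it costs $O(2^j)$.

### 4.3 Proving correctness

The nodes $x$ and $v$ are related by Observation 4.1. Rule 3 is reached only when $\lambda(v)>j$ and $f(v)>f(x)$, so $e$ meets the conditions of (I3). Both $v_1$ and $v_2$ are then ancestors of $x$, and hence related. Thus every comparison, and every moved edge, is between related nodes.

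In a promotion, either $n_x\ge|B|\ge 2^{2^{j+1}}$, or $x$ is an ancestor of a node $v$ with $\log(2n_v)\ge2^{j+1}$. This preserves (I1). Two blocks are linked only when both have fewer than $2^{2^{j+1}}$ nodes, which preserves (I2). A step that changes a block first releases its exit, which preserves (I3).

For (I4), the edge discarded in Rule 2 is incident to the top of a cycle. Whenever that edge lies at height at most $h$, so does the rest of the cycle. In Rule 3, the nodes $u_2$ and $v_1$ are connected through $B$ and $u_1v_1$ at heights at most $f(v_2)$. So moving or discarding the other edge changes no components.

Now consider the deletion of the top $x$ of a component $K$. Its block has no exit, and $x$ is the upper end of all its edges, so there are $O(1)$ of them. The set $K\setminus\{x\}$ is the part of $K$ lower than $x$. By (I4) it has the same components in $G$ and $H$, so the invariants persist.

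Finally, exits lead to greater levels and each block has at most one. Hence all blocks of a component lead to the same block without an exit. Tops rise along the way, so queries are answered correctly.

### 4.4 Running time

Let $m_j$ be the number of nodes that ever reach level $j$. The edges handled at level $j$ have such a node as upper end, so there are $O(m_j)$ of them. We count the steps at level $j$.

- Rule 1 promotes each node at most once from level $j$.
- Rule 2 links each edge at most once. An inner edge becomes pending again only when its upper end is promoted.
- Rule 3 moves or discards each edge at most once. After a move, the lower end of that edge has level greater than $j$ forever.
- Every other use of Rule 3 increases the number of exits of level-$j$ blocks. This number never exceeds $m_j$. It falls only through Rules 1 and 2 at level $j$, by at most two each time, or through the deletion of one of the $O(m_j)$ edges.

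So there are $O(m_j)$ steps at level $j$. By (I1), the process terminates and all steps together cost
$$O\Big(\sum_j2^jm_j\Big)=O\Big(\sum_v\log(2n_v)\Big).$$

Deleting $x$ costs $O(2^{\lambda(x)})$. So does a query with answer $x$, since it visits blocks of strictly increasing levels. By (I1), these costs obey the same bound. This proves Lemma 4.2. ∎

## 5 Raining to compute contour trees

**Shortcuts.** For each vertex $v$, choose one vertex in each component of its lower link, and call these the *outlets* of $v$. Put $\rho(v)=v$ if $v$ is critical. Otherwise put $\rho(v)=\rho(u)$, where $u$ is the only outlet of $v$. A node $v$ has a *shortcut* to $\rho(u)$ for each of its outlets $u$. Thus each node has $O(1)$ shortcuts, all to nodes below it. We compute these once for $f$ and once for $-f$.

**Lemma 5.1.** *Suppose a vertex set $U$ is connected by mesh edges and contains all lower neighbors of its members. Then the nodes in $U$ are connected by shortcuts within $U$.*

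*Proof.* We show that $\rho(u)$ and $\rho(v)$ are connected for every mesh edge $uv$ in $U$, by induction on the height of its upper end $u$. In the lower link of $u$ there is a path from $v$ to an outlet $u'$. Its edges lie in $U$ and are lower than $u$, so $\rho(v)$ is connected to $\rho(u')$. Either $\rho(u)=\rho(u')$, or $u$ is a node with a shortcut to $\rho(u')$. ∎

### 5.1 The algorithm

Let $e$ be a mesh edge at a node $w$, and take a point next to $w$ on the arc that $e$ enters. Let $X(w,e)$ be the set of edges crossing this point. By Lemma 2.1(2), we can *trace* this set by a search from $e$ through triangles.

To *soak* a set of edges, mark them wet and then apply two rules for as long as possible: the lower end of a wet edge is wet, and an edge descending from a wet vertex is wet. Insert the newly wet nodes into $G$, followed by their shortcuts.

The algorithm keeps a work list, which starts with $(r_0,e)$ for any edge $e$ at $r_0$. It calls $\mathtt{rain}$ on the listed pairs one after another. We state the procedures for a descending $e$.

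> **rain**$(r,e)$
>
> 1. Start with everything dry and $G$ empty. Soak $X(r,e)$.
> 2. Let $c=\mathtt{top}(\rho(u))$, where $u$ is the lower end of $e$. Output the arc $rc$ and call $\mathtt{visit}(c)$.

> **visit**$(w)$
>
> 1. For each edge $e'$ ascending from $w$: if $e'$ is still dry, soak $X(w,e')$ and add $(w,e')$ to the work list.
> 2. Delete $w$ from $G$. Compute the set $C=\{\mathtt{top}(\rho(u)) : u\text{ an outlet of }w\}$.
> 3. For each $c\in C$, output the arc $wc$ and call $\mathtt{visit}(c)$.

### 5.2 Proving correctness

Fix a call $\mathtt{rain}(r,e)$ in which $e$ enters the turning arc leading into a piece $R$. As long as only nodes of $R$ have been visited, every wet vertex lies below a point next to $r$ on this arc. In particular, every wet node belongs to $R$.

**Claim 5.2.** *Let $wc$ be the arc into $c\in R$ from its parent in $T$, and let $y$ lie on it next to $w$. Suppose that*

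- *all visited nodes lie in $R\setminus R_c$,*
- *all proper ancestors of $c$ in $R$ have been deleted from $G$, and*
- *all edges crossing $y$ are wet.*

*Then (a) $c$ is wet, as are all edges crossing $wc$ next to $c$, and (b) $\mathtt{top}(\rho(u))=c$ for every edge $wu$ entering $wc$.*

*Proof.* (a) Move a point from $y$ down the arc. Its set of crossing edges gains members only at a regular vertex $v$, and the new members descend from $v$. An edge ascending from $v$ crossed the point just before, so by induction it is wet. Hence $v$ and the new edges are wet. By Lemma 2.1(3), one of the last crossing edges ends at $c$, so $c$ is wet.

(b) Let $U$ be the set of wet vertices below $y$. It contains all lower neighbors of its members. We show that it is connected. Two crossing edges in one triangle have equal or adjacent lower ends. So by Lemma 2.1(2), the lower ends of the edges crossing $y$ form a connected subset of $U$.

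Every $z\in U$ is reached by a descending path of wet edges that starts with a traced edge. The image of this path contains a node $w'$ that is $r$ or has been visited. Both $w'$ and $y$ lie on the descending path from $r$ to $z$ in $T$. Since $w'\notin R_c$, it comes before $y$. So some edge of the wet path crosses $y$, and the rest of that path joins its lower end to $z$ within $U$.

By Lemma 5.1, the nodes in $U$ are connected in $G$, since none of them has been deleted. They include $c$ and $\rho(u)$. By Observation 4.1, the top of their component is an ancestor of $c$. All proper ancestors have been deleted, so the top is $c$. ∎

**Lemma 5.3.** *The call visits each node of $R$ once. It outputs exactly the arc into $R$ and the arcs of $R$, and it lists exactly one pair for each turning arc leaving $R$. Its operations on $G$ meet the conditions of Lemma 4.2.*

*Proof.* We use induction along the execution. After Step 1 of $\mathtt{rain}$, Claim 5.2 applies to the arc into $R$, so Step 2 finds the root of $R$.

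Consider a call $\mathtt{visit}(c)$ made after the claim has been applied to $wc$. An edge ascending from $c$ enters either $wc$ or a turning arc $a$ leaving $R$. In the first case it is wet by (a). In the second case its image lies in the branch of $T$ at $c$ through $a$. Its upper end is then dry, and it crosses no contour traced in this call on another arc. So it is wet exactly when the contour on $a$ has been soaked. By Lemma 2.1(3), Step 1 therefore soaks and lists each such arc exactly once.

Now take an edge that crosses, next to $c$, an arc descending from $c$. It either starts at $c$ or also crosses an ascending arc next to $c$. In both cases it is wet. Deleting $c$ is legal by Observation 4.1, because its proper ancestors are gone. After this deletion, Claim 5.2 applies to every arc descending from $c$. Each such arc is entered by an edge to an outlet, by Lemma 2.1(3). So $C$ is exactly the set of children of $c$.

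Each node is returned only by the $O(1)$ queries made at its parent, which is the remaining condition of Lemma 4.2. ∎

### 5.3 Running time

**Lemma 5.4.** *Apart from the operations on $G$, the whole algorithm takes $O(N)$ time and compares only related points.*

*Proof.* Links, outlets, $\rho$ and a maximum $r_0$ are found in $O(N)$ time, after comparing the two ends of each edge. These ends are related by Lemma 2.1(1).

Tracing $X(w,e)$ takes constant time per crossing edge or triangle. It compares $w$ with vertices of crossing triangles. The image of such a triangle is a monotone path containing $w$, so these points are related.

We trace only on turning arcs, next to the end $w$ nearer the root, and at most twice per arc. Suppose a simplex crosses such a point. Its image contains $w$. It cannot continue from $w$ toward the root, because it is monotone and the arc is turning. So $w$ is the point of the image nearest the root. A path uses at most two arcs at that point, so each simplex is traced $O(1)$ times.

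Each vertex gets wet in at most one call of $\mathtt{rain}$, since it must lie in the piece of that call or inside the arc leading into it. So the edges at each vertex are scanned $O(1)$ times. Labeling wet marks with the number of the current call makes everything dry at the start of a call at no cost. ∎

## 6 Subtree sizes and path decompositions

For a node $v$ of a piece $R$, let $h_v$ be the number of nodes on a longest path from $v$ to a leaf of $R_v$. Join each non-leaf node to a child of greatest $h$, with any fixed rule for ties. This gives the usual long-path decomposition $P(R)$ (see [BF04]), in which $h_v\le|p|$ for $v\in p$.

Let $P(T)$ consist of $\{r_0\}$ and the paths of all the $P(R)$. These paths are monotone. A leaf of a descending piece has no descending arc, so it is a minimum and hence a leaf of $T$. Ascending pieces are symmetric. Thus $P(T)$ is a path decomposition.

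**Lemma 6.1.** *Every piece satisfies*
$$\sum_{v\in R}\log(2n_v)\le 3|R|+2\sum_{p\in P(R)}|p|\log|p|.$$

*Proof.* Nodes with equal $h_v$ have disjoint subtrees, so
$$\sum_{v\in R} \frac{n_v}{h_v^2}\le|R|\sum_{k\ge1}\frac1{k^2}<2|R|.$$
Since $\log z\le z$ for all $z>0$, we have $\log(2n_v)\le 1+2\log h_v+n_v/h_v^2$. Sum over $v$ and use $h_v\le|p|$. ∎

### 6.1 The main result

*Proof of Theorem 1.3.* By Lemma 5.3, the algorithm calls $\mathtt{rain}$ once for each piece and outputs exactly the arcs of $T$. By Lemmas 4.2 and 5.4, it compares only related points and takes time
$$O\Big(N+\sum_R\sum_{v\in R}\log(2n_v)\Big).$$
The pieces are disjoint and $t\le N$. So by Lemma 6.1 this is $O(N+\sum_{p\in P(T)}|p|\log|p|)$, which also bounds the number of comparisons. ∎
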